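# Exact Trace-Preservation Synthesis in Parametric Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a parametric timed automaton (PTA) and a reference valuation, the inverse method looks for the valuations that have the same untimed traces. Known exact procedures for this task need not terminate. We give one that does. For deterministic PTA with any number of clocks and rational parameters, the trace-preserving valuations form a computable finite union of polyhedra on every polyhedral domain where the ratio of the largest bound to the smallest positive lower bound is bounded. Reachability is undecidable on such domains. If invariants bound the clocks, no restriction on the domain is needed. It follows that robust language and trace preservation are decidable for deterministic PTA whenever no parametric lower bound vanishes at the reference valuation. With none of these hypotheses, the problems are undecidable for deterministic PTA with two clocks.

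## 1. Introduction

**Timed Automata.** The constants of a timed automaton [AD94] stand for delays that are seldom known exactly and that a designer may wish to tune. How far can they move without changing the untimed behaviour? Robustness analysis studies one particular change, the enlargement of all guards by the same amount. Under some assumptions on the automaton, one can decide whether a positive enlargement preserves the language [San11]. For flat automata, the largest safe enlargement is computable [JR11].

**Parametric Timed Automata.** In a PTA [AHV93] the constants vary independently. Reachability is then undecidable, even for bounded rational parameters [Mil00], and even with two clocks and two integer parameters [TW26]. The *inverse method* [ACEF09], implemented in IMITATOR [AFKS12], starts from a reference valuation $v_0$ and searches for valuations with the same traces. It may not terminate on cyclic models.

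André, Lime and Markey [ALM20] proved that it is undecidable whether another valuation has the same language, or the same traces, as $v_0$. The same holds for the *robust* versions, which ask for a whole segment of such valuations (see also [AL18]). For deterministic PTA they gave a semi-algorithm, TPS, that is complete when it terminates. They obtained decidability for deterministic PTA with one clock, and for deterministic PTA with one integer parameter used only in lower bounds or only in upper bounds. They asked for larger decidable classes. A later algorithm [ALR23] terminates on bounded domains, but is guaranteed to be complete only for integer valuations.

**Our Contributions.** We show that exact synthesis is possible with no restriction on the number of clocks, the number of parameters or the cycle structure. Let $V_K$ be the set of valuations under which no clock bound exceeds $K$ times a positive lower bound. These sets are polyhedral and exhaust the parameter space. Every compact box on which the parametric lower bounds are positive lies in one of them.

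> **Main Theorem.** Given a deterministic PTA, a valuation $v_0$ and an integer $K$, the set of valuations in $V_K$ with the same traces (equivalently, the same language) as $v_0$ is a finite union of rational polyhedra, and it can be computed.

For traces, it suffices that no two edges have the same source, action and target. The theorem decides the robust preservation problems at every valuation where no parametric lower bound vanishes. It extends to time-abstract bisimilarity, and it holds on the whole parameter space when invariants bound the clocks. In general the restriction to $V_K$ cannot be removed (Theorem 3.1).

The proof rests on one observation. If a valuation keeps all the reference traces, then repeating a loop cannot tighten the timing constraints indefinitely, since some long reference trace would be lost. Loops can therefore only add slack. Whether enough slack can accumulate to enable a new trace is a question about nonnegative counters. We answer it, for all valuations at once, with well-quasi-orders and Hashiguchi's limitedness theorem [Has82].

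Several ingredients have precedents. Finite automata that read paths in difference-constraint graphs appear in [BIL09]. Limitedness was applied to the sampling of timed automata in [AKY10]. Our computation of a finite basis adapts the scheme of Valk and Jantzen [VJ85].

**Outline.** Section 2 gives definitions and Section 3 the negative result. Section 4 presents the algorithm, Section 5 derives the decidability results, and Section 6 concludes.

## 2. Definitions

### 2.1. Constraints

Fix finite sets $X$ of clocks and $P$ of parameters. Clock valuations are vectors $u\in\mathbb R_{\ge0}^X$. Parameter valuations, or simply *valuations*, are vectors $v\in\mathbb Q_{\ge0}^P$. We write $u+d$ for the vector with $d$ added to every coordinate, and $u[R\mapsto0]$ for the vector with the coordinates in $R$ set to zero.

A *term* is an affine function of the parameters with rational coefficients. An *atom* has the form $x\prec\theta$, $\theta\prec x$ or $0\prec\theta$, where $x$ is a clock, $\theta$ is a term and ${\prec}\in\{<,\le\}$. In the first two cases $\theta$ is a *bound*, respectively an *upper* and a *lower* one. A *constraint* is a finite set of atoms, read as a conjunction. An equality counts as two atoms.

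A set is *polyhedral* if it is a finite union of convex polyhedra, each given by strict or non-strict rational linear inequalities. Polyhedral sets are effectively closed under Boolean operations and projection.

### 2.2. Parametric Timed Automata

A PTA $\mathcal A$ has finitely many locations $\ell$, each with an invariant $I(\ell)$, an initial location $\ell_0$, and finitely many edges $e=(\ell,g,a,R,\ell')$. Invariants and guards $g$ are constraints, $a$ is an action, and $R\subseteq X$.

Distinct edges are *parallel* if they have the same source, action and target. As in [ALM20], $\mathcal A$ is *deterministic* if no two edges have the same source and action. A *path* is a finite sequence of consecutive edges starting from $\ell_0$.

Under a valuation $v$, there is a step $(\ell,u)\xrightarrow{d,e}(\ell',u')$, with $d\ge0$, when $u$ and $u+d$ satisfy $I(\ell)$, $u+d$ satisfies $g$, and $u'=(u+d)[R\mapsto0]$ satisfies $I(\ell')$. Runs start from $(\ell_0,\mathbf 0)$. A *deadlock* is a configuration with no step. A run is *maximal* if it is infinite or ends in a deadlock. The *language* consists of the action sequences of the maximal runs. The *traces* are their alternating sequences of locations and actions.

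The valuations for which $\mathbf 0$ violates $I(\ell_0)$ have no runs. They form a polyhedral set, and we discard them. Invariants can then be removed: add to each guard the atoms of $I(\ell)$, and those of $I(\ell')$ with the reset clocks replaced by $0$. This changes no run and creates no new bound. We assume it has been done, except in Example 2.2 and Section 5.2.

### 2.3. Problems

Let $\mathrm{Paths}(v)$ be the set of paths followed by finite runs under $v$. Let $\mathrm{Dead}(v)$ be the set of paths followed by at least one run that ends in a deadlock. Put
$$\mathrm{Pres}(v_0)=\{v \mid \mathrm{Paths}(v)=\mathrm{Paths}(v_0)\text{ and }\mathrm{Dead}(v)=\mathrm{Dead}(v_0)\}.$$

**Lemma 2.1.** *The sets $\mathrm{Paths}(v)$ and $\mathrm{Dead}(v)$ are effectively regular. If $\mathcal A$ has no parallel edges, $\mathrm{Pres}(v_0)$ is the set of valuations with the same traces as $v_0$. If $\mathcal A$ is deterministic, it is also the set of valuations with the same language.*

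*Proof.* Region equivalence [AD94] is a computable bisimulation of finite index for steps labelled by their edges. This gives regularity. By König's lemma, it also shows that an infinite sequence of edges is followed by a run if and only if all its prefixes are in $\mathrm{Paths}(v)$. Moreover, every finite run extends to a maximal one. Hence the pair $(\mathrm{Paths}(v),\mathrm{Dead}(v))$ and the set of edge sequences of maximal runs determine each other. Under the respective hypotheses, an edge sequence is determined by its trace or by its actions. ∎

The *language-* and *trace-preservation problems* [ALM20] ask whether some $v\ne v_0$ has the same language, or the same traces, as $v_0$. Their *robust* versions require this of every valuation on the segment from $v_0$ to $v$.

For $K\in\mathbb N$, let $V_K$ be the set of valuations $v$ such that
$$\theta(v)\le K\,\eta(v)\quad\text{for every bound $\theta$ and every lower bound $\eta$ with }\eta(v)>0 .$$
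A valuation is *non-degenerate* if no non-constant lower bound vanishes at it.

**Example 2.2.** Location $\ell_0$ has invariant $x\le1$ and an edge $c$ to $\ell_1$, guarded by $x=1$ and resetting $y$. Location $\ell_1$ has invariant $x\le p\wedge y\le q$ and two loops. Loop $a$ tests $x=p$ and resets $x$. Loop $b$ tests $y=q$ and resets $y$.

For $v_0=(2,2)$ the language is $\{c(ab)^\omega\}$. For $n\ge1$, the path $c(ab)^n$ is executable exactly when
$$p\ge1,\qquad n(p-q)\le1,\qquad n(q-p)\le p-1.$$
These sets decrease strictly with $n$, so TPS does not terminate. Their intersection is $p=q\ge1$. At $p=q=1$ the new path $caa$ appears, and $\mathrm{Pres}(v_0)$ is the set $p=q>1$.

## 3. Undecidability for Deterministic PTA in General

The reductions in [ALM20] give many edges the same action. We first show that determinism alone does not restore decidability.

**Theorem 3.1.** *Language and trace preservation are undecidable for deterministic PTA with two clocks, even when $v_0$ is non-degenerate. Their robust versions are undecidable for these PTA when $v_0$ may be degenerate.*

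*Proof.* Consider finite systems $\Psi$ of conditions on positive rational unknowns, of three kinds:
$$r=p+q,\qquad r\in p\mathbb N,\qquad r\notin\{ip+jq\mid i,j\ge1\},$$
where $i,j$ are integers. Solutions are closed under multiplication by a positive rational.

Solvability of such systems is undecidable. Add an unknown $z$ and require $p\in z\mathbb N$ for all other unknowns $p$. After scaling, $z=1$ and all unknowns are positive integers. Let $b=a+1$ and let $r$ be a positive multiple of both $a$ and $b$. If $r=ia+jb$ with $i,j\ge1$, then $b\mid i$ and $a\mid j$, so $r\ge2ab$. Conversely, every multiple $r\ge2ab$ of $ab$ has this form. Thus our conditions express $r=a(a+1)$. As in the classical argument (see [Rob49]), the identity
$$(a+a')(a+a'+1)=a(a+1)+a'(a'+1)+2aa'$$
then gives multiplication. So Hilbert's tenth problem [Mat70] reduces to solvability.

Fix $\Psi$ and $\gamma\in\{0,1\}$. The parameters of our PTA are the unknowns of $\Psi$ and one more parameter $f$. The valuation $v_0$ gives all of them the value $\gamma$. There are two clocks $x,y$ and no invariants, and all edges have distinct actions. Each location has an unguarded loop without resets, so there are no deadlocks.

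A *$p$-edge* tests $x=p$ and resets $x$. An *exit* is an edge to a sink location. For each condition of $\Psi$, an unguarded edge resetting both clocks leads from $\ell_0$ to a gadget:

- for $r=p+q$: a $p$-edge, then two exits guarded by $x=q\wedge y<r$ and by $x=q\wedge y>r$;
- for $r\in p\mathbb N$: a looping $p$-edge, then an exit guarded by $0<x<p\wedge y=r$;
- for the third kind: a $p$-edge, a looping $p$-edge, a $q$-edge, a looping $q$-edge, then an exit guarded by $x=0\wedge y=r$.

For positive unknowns, an exit of a gadget can be taken exactly when its condition fails. Now add $f>\gamma$ to the guards of all these exits. Add also exits from $\ell_0$ guarded by $f<\gamma$ and, for each unknown $p$, by
$$f=\gamma\wedge p<\gamma,\qquad f=\gamma\wedge p>\gamma,\qquad f>\gamma\wedge p=0.$$
Every path without an exit is executable under every valuation, and no exit can be taken under $v_0$. Therefore
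$$\mathrm{Pres}(v_0)=\{v_0\}\cup\{v\mid v(f)>\gamma\text{ and $v$ solves }\Psi\}.$$
For $\gamma=1$, the valuation $v_0$ is non-degenerate, which proves the first claim. For $\gamma=0$, this set is a cone with apex $v_0$, which proves the second. ∎

## 4. An Algorithm for Trace-Preservation Synthesis

Call $v$ *tame* for $\mathcal A$ if there is a number $\beta$ such that every path in $\mathrm{Paths}(v)$ is followed by *some* run that ends with all clocks at most $\beta$. The number $\beta$ may depend on $v$ and need not be known.

**Theorem 4.1.** *Given a PTA and regular sets $G,H$ of paths, one can compute a polyhedral set $S$ with the following properties.*

1. *Every $v\in S$ satisfies $\mathrm{Paths}(v)=G$ and $\mathrm{Dead}(v)=H$.*
2. *Every tame $v$ satisfying these equalities belongs to $S$.*

The proof occupies the rest of this section.

### 4.1. Describing Zones by a Finite Automaton

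A *test automaton* is a finite nondeterministic automaton without an acceptance condition. Each transition carries a term, its *weight*. Each state $q$ carries a vector $\lambda_q\in\mathbb Z^X$ and a relation ${\succ_q}\in\{>,\ge\}$.

A *computation* is a sequence of consecutive transitions from an initial state. A pair $(v,u)$ *satisfies* a computation of total weight $W$ ending in $q$ if
$$W(v)+\lambda_q\cdot u\ \succ_q\ 0 .$$
Let $Z(w)$ be the set of pairs that satisfy all computations on the word $w$. It is a convex polyhedron.

**Lemma 4.2.** *From a PTA one can build a test automaton $\mathcal C$, whose letters are the edges, such that for every path $\pi$: $(v,u)\in Z(\pi)$ if and only if some run under $v$ follows $\pi$ and ends with clock valuation $u$.*

*Proof.* Rewrite each atom as $\alpha\cdot u\prec\theta$, where $\alpha$ is a unit vector, the opposite of a unit vector, or zero. For a set $J$ of atoms, let $\alpha_J$ and $\theta_J$ be the sums of their vectors and of their terms.

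The states of $\mathcal C$ are the pairs $(\lambda,s)\in\{-1,0,1\}^X\times\{0,1\}$. Such a state carries the vector $\lambda$. Its relation is $\ge$ if $s=0$ and $>$ if $s=1$. It is initial if $s=0$.

Let $e$ have guard $g$ and reset set $R$, and let $J\subseteq g$. There is a transition on $e$ from $(\lambda,s)$ to $(\lambda',s')$, of weight $\theta_J$, whenever
$$\sum_{x}\lambda(x)\ge0,\qquad \lambda=\lambda'[R\mapsto0]+\alpha_J,\tag{1}$$
and $s'=1$ exactly if $s=1$ or $J$ contains a strict atom.

*A reachable $u$ satisfies all computations.* We use induction on the path. The claim holds for the empty path, where $u=\mathbf 0$. If $u'=(u+d)[R\mapsto0]$, then (1) gives
$$W+\theta_J+\lambda'\cdot u'=(W+\lambda\cdot u)+d\sum_x\lambda(x)+\bigl(\theta_J-\alpha_J\cdot(u+d)\bigr).$$
All three summands are nonnegative at $v$. If $s'=1$, the first or the third is positive.

*An unreachable $u$ violates some computation.* Let $\pi=e_1\cdots e_n$, with reset sets $R_j$. Let $r_i(x)$ be the last $j\le i$ with $x\in R_j$, or $0$ if there is none. Consider the following constraints on dates $t_0,\dots,t_n$:

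- $t_{j-1}-t_j\le0$ for $1\le j\le n$;
- the atoms of each $e_j$, with $x$ read as $t_j-t_{r_{j-1}(x)}$;
- the *final* atoms $x\le u(x)$ and $-x\le-u(x)$, with $x$ read as $t_n-t_{r_n(x)}$.

Represent $t_j-t_i\prec\theta$ by an arc $i\to j$ of weight $\theta(v)$. An atom without a clock gives a loop. The system is unsatisfiable, so by the usual criterion for difference constraints there is a simple cycle that has negative weight, or has weight zero and contains a strict arc.

Let $J_j$ be the set of atoms of $e_j$ on this cycle, and $J_{n+1}$ the set of final atoms on it. Define
$$\lambda_n=\alpha_{J_{n+1}},\qquad \lambda_{j-1}=\lambda_j[R_j\mapsto0]+\alpha_{J_j}.$$
Then $\lambda_i(x)$ counts the atoms on $x$ in $J_{i+1},\dots,J_{n+1}$ that measure time from $r_i(x)$, with sign $+$ for upper bounds and $-$ for lower bounds. The former are arcs leaving $r_i(x)$ and the latter are arcs entering it. The cycle is simple, so $\lambda_i(x)\in\{-1,0,1\}$.

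For $i<n$, consider the cut between $\{0,\dots,i\}$ and $\{i+1,\dots,n\}$. The arcs of the cycle that cross it are those counted by $\lambda_i$, and possibly the arc $i+1\to i$ from the first item. Upper bounds cross forwards and all the others cross backwards. A cycle crosses a cut equally often in each direction, so $\sum_x\lambda_i(x)\ge0$.

Thus the $\lambda_i$ and $J_j$ define a computation on $\pi$, of some weight $W$. The cycle has weight $W(v)+\lambda_n\cdot u$, and it contains a strict arc exactly when the computation ends with $s=1$. So $(v,u)$ violates this computation. ∎

This already settles one inclusion, with no hypothesis on the valuations.

**Corollary 4.3.** *For every PTA and every regular set $L$ of paths, $\{v\mid L\subseteq\mathrm{Paths}(v)\}$ is a computable convex polyhedron.*

*Proof.* Omit the final atoms in the preceding proof. It then shows that $\pi\in\mathrm{Paths}(v)$ if and only if all computations on $\pi$ ending with $\lambda=0$ are satisfied.

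Take the product of $\mathcal C$ with a deterministic automaton for $L$. Keep only the states that occur in such a computation on a word of $L$. All these computations are satisfied if and only if no simple cycle has negative weight and those without a repeated state are satisfied. These are finitely many linear inequalities. ∎

### 4.2. A Finiteness Result for Test Automata

For a test automaton $\mathcal B$, let $Q$ be the set of valuations under which no reachable cycle has negative weight. It suffices to consider simple cycles, so $Q$ is a computable convex polyhedron. Put $Z_Q(w)=\{(v,u)\in Z(w)\mid v\in Q\}$.

**Proposition 4.4.** *Let $\mathcal B$ be a test automaton and $L$ a regular language.*

*(a) The set $\bigcup_{w\in L}Z_Q(w)$ is polyhedral and computable.*

*(b) One can compute a finite $L_0\subseteq L$ such that, for every $w\in L$, some $w_0\in L_0$ satisfies $Z_Q(w_0)\subseteq Z_Q(w)$.*

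We use two classical results.

**Limitedness** [Has82]. Given a finite nondeterministic automaton with transition costs in $\{0,1\}$, one can decide whether it is *limited*, that is, whether there is $N$ such that every accepted word has an accepting computation of cost at most $N$.

**Well-quasi-ordering** (Dickson's lemma and [Hig52]). Let $F$ be finite. Order $F\times(\mathbb N\cup\{\infty\})^k$ by equality on $F$ and componentwise on the other coordinates. In every infinite sequence $\Delta_1,\Delta_2,\dots$ of finite subsets, there are $i<j$ such that each element of $\Delta_i$ is below some element of $\Delta_j$.

*Proof of Proposition 4.4.* **Types.** Let $f_1,\dots,f_k$ be the weights of the reachable simple cycles of $\mathcal B$. Let $F$ be the finite set of computations without a repeated state.

Read a computation from left to right, erasing each simple cycle as soon as it closes. Its *type* is $(c,n)\in F\times\mathbb N^k$, where $c$ is what remains and $n_i$ counts the erasures of the $i$-th cycle. The computation ends in the same state $q$ as $c$. Its weight is $W_c+\sum_i n_if_i$, where $W_c$ is the weight of $c$.

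Let $T(w)$ be the finite set of types of computations on $w$. Let $\mathrm{Bad}(v,u)$ be the set of all $(c,n)\in F\times\mathbb N^k$ for which
$$W_c(v)+\sum_i n_if_i(v)+\lambda_q\cdot u\ \succ_q\ 0$$
fails. Then
$$(v,u)\in Z(w)\iff T(w)\cap\mathrm{Bad}(v,u)=\emptyset.\tag{2}$$
For $v\in Q$ all $f_i(v)$ are nonnegative, so $\mathrm{Bad}(v,u)$ is downward closed.

Call $Y\subseteq F\times\mathbb N^k$ *capped*, with cap $N$, if membership of $(c,n)$ depends only on $c$ and the numbers $\min(n_i,N)$. Finite sets are capped, as are complements of upward closures of finite sets. For a capped $Y$, the language $\{w\mid T(w)\cap Y\neq\emptyset\}$ is accepted by a finite automaton $\mathcal B_Y$. This automaton guesses a computation, stores its unerased part, and counts erasures up to $N$.

**Part (a).** Split $Q$ into finitely many polyhedra according to which $f_i$ vanish, and treat each separately. On one of them, drop the counters of the vanishing $f_i$ from the types. Equivalence (2) remains valid. All remaining $f_i$ are positive, so $\mathrm{Bad}(v,u)$ is now *finite* and downward closed.

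Call a set of types *blocking* if it meets $T(w)$ for every $w\in L$. By (2), a pair $(v,u)$ lies outside $\bigcup_{w\in L}Z(w)$ exactly when $\mathrm{Bad}(v,u)$ is blocking.

Whether a capped set $Y$ is blocking is an inclusion of regular languages. We can also decide whether $Y$ has a *finite* blocking subset. Give cost $1$ to the transitions of $\mathcal B_Y$ that erase a counted cycle, and cost $0$ to the others. A computation of type $(c,n)$ then costs $\sum_i n_i$. So a finite blocking subset exists if and only if $Y$ is blocking and the product of $\mathcal B_Y$ with an automaton for $L$ is limited. When one exists, enumeration finds it.

We build a list of finite blocking sets, starting from the empty list. Given $\Delta_1,\dots,\Delta_m$, consider each choice of $\delta_1\in\Delta_1,\dots,\delta_m\in\Delta_m$ and the capped set
$$Y=\{\tau\mid \tau\not\ge\delta_j\text{ for all }j\le m\}.$$
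(For $m=0$ there is one choice, and $Y$ contains all types.) If some such $Y$ has a finite blocking subset, append that subset as $\Delta_{m+1}$. Otherwise stop.

The procedure terminates by well-quasi-ordering. Indeed, each earlier $\Delta_j$ has an element $\delta_j$ that is below no element of $\Delta_{m+1}$.

On termination, every finite downward-closed blocking set $\Delta$ contains some $\Delta_j$. Otherwise, choose $\delta_j\in\Delta_j\setminus\Delta$ for each $j$. Downward closure then gives $\Delta\subseteq Y$, so the procedure would not have stopped.

Therefore $\mathrm{Bad}(v,u)$ is blocking if and only if
$$\bigvee_{j\le m}\ \bigwedge_{\tau\in\Delta_j}\ \tau\in\mathrm{Bad}(v,u).$$
For a fixed $\tau$, this membership is a linear inequality in $(v,u)$. This proves (a).

**Part (b).** Here we keep all $k$ counters. Let $D(w)$ be the complement of the upward closure of $T(w)$. It is capped and downward closed.

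We build a list $w_1,w_2,\dots$ of words. As long as some $w\in L$ satisfies $T(w)\cap D(w_i)\ne\emptyset$ for every listed $w_i$, append such a word. This test is nonemptiness of a regular language.

For $i<j$ we have $D(w_i)\not\subseteq D(w_j)$, because only the former meets $T(w_j)$. Each $D(w)$ is the set of types below some element of a finite subset of $F\times(\mathbb N\cup\{\infty\})^k$. To obtain this subset, take the elements of $D(w)$ with coordinates at most its cap $N$, and replace $N$ by $\infty$. Well-quasi-ordering therefore forces the list to be finite. Let $L_0$ be the final list.

For each $w\in L$ there is now $w_0\in L_0$ with $T(w)\cap D(w_0)=\emptyset$. Let $(v,u)\in Z_Q(w_0)$. The downward-closed set $\mathrm{Bad}(v,u)$ misses $T(w_0)$, so it lies in $D(w_0)$. Hence it misses $T(w)$, and $(v,u)\in Z_Q(w)$. ∎

### 4.3. The Algorithm and Its Correctness

*Proof of Theorem 4.1.* Return $\emptyset$ unless $G$ is nonempty, is prefix-closed and contains $H$.

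Take a deterministic automaton for $G$ and delete its rejecting states. Let $\mathcal B$ be its product with $\mathcal C$, and let $Q$ be the polyhedron associated with $\mathcal B$. Every computation of $\mathcal B$ reads a word of $G$. For $\pi\in G$, the set $Z(\pi)$ is the same in $\mathcal B$ as in $\mathcal C$.

Let $\mathrm{En}_e$ be the set of pairs $(v,u)$ such that $u+d$ satisfies the guard of $e$ for some $d\ge0$. Let $\mathrm{Stuck}_\ell$ be the complement of the union of the sets $\mathrm{En}_e$ over the edges leaving $\ell$. Both sets are polyhedral. Let $G_\ell$ consist of the paths of $G$ that end in $\ell$.

The algorithm returns the set $S$ of all $v\in Q$ such that:

1. for every $\pi\in G$, some $u$ has $(v,u)\in Z(\pi)$;
2. for every $\ell$, every edge $e$ leaving $\ell$ and every $\pi\in G_\ell$ with $\pi e\notin G$, no $u$ has $(v,u)\in Z(\pi)\cap\mathrm{En}_e$;
3. for every $\ell$ and every $\pi\in G_\ell\cap H$, some $u$ has $(v,u)\in Z(\pi)\cap\mathrm{Stuck}_\ell$;
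4. for every $\ell$ and every $\pi\in G_\ell\setminus H$, no $u$ has $(v,u)\in Z(\pi)\cap\mathrm{Stuck}_\ell$.

*Effectiveness.* In each condition, $\pi$ ranges over a regular language. Conditions 2 and 4 concern only the union of the sets $Z_Q(\pi)$, which Proposition 4.4(a) computes. By Proposition 4.4(b), conditions 1 and 3 need only be imposed for finitely many computable paths. Eliminating $u$ shows that $S$ is polyhedral and computable.

*Soundness.* By Lemma 4.2, condition 1 says that $G\subseteq\mathrm{Paths}(v)$. Condition 2 says that no executable path leaves $G$ at its last edge, which is equivalent to $\mathrm{Paths}(v)\subseteq G$. Given these inclusions, conditions 3 and 4 say that $\mathrm{Dead}(v)=H$.

*Completeness.* It remains to show that a tame $v$ with $\mathrm{Paths}(v)=G$ lies in $Q$. Take a computation of $\mathcal B$, with weight $W$ and final vector $\lambda$. It reads a path of $\mathrm{Paths}(v)$, so some run along that path ends in a clock valuation $u$ bounded by $\beta$. By Lemma 4.2,
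$$W(v)\ge-\lambda\cdot u\ge-|X|\,\beta.$$
This bound is independent of the computation. Repeating a reachable negative cycle would contradict it, so $v\in Q$. ∎

Dropping conditions 3 and 4 gives the same theorem for the prefix-closed semantics, in which only $\mathrm{Paths}(v)$ is prescribed.

## 5. Decidability Results

### 5.1. Synthesis on $V_K$

**Theorem 5.1.** *Given a PTA, regular sets $G,H$ of paths and $K\in\mathbb N$, the set*
$$\{v\in V_K\mid \mathrm{Paths}(v)=G\text{ and }\mathrm{Dead}(v)=H\}$$
*is polyhedral and computable. In particular, so is $\mathrm{Pres}(v_0)\cap V_K$ for every $v_0$.*

With Lemma 2.1, this proves the Main Theorem. It also allows the desired behaviour to be specified directly, with no reference valuation.

For a set $\Lambda$ of lower bounds, let $V_{K,\Lambda}$ consist of the valuations in $V_K$ whose positive lower bounds are exactly those in $\Lambda$. These finitely many polyhedral sets partition $V_K$.

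**Lemma 5.2.** *Given $\mathcal A$, $K$ and $\Lambda$, one can build a PTA $\mathcal A'$ by taking the product of $\mathcal A$ with a complete deterministic automaton reading its edges, and then changing guards and resets, so that for every $v\in V_{K,\Lambda}$:*

1. *$\mathcal A$ and $\mathcal A'$ execute the same sequences of delays and edges;*
2. *$v$ is tame for $\mathcal A'$.*

*Proof.* Call an atom *slow* if it is $\eta\prec x$ with $\eta\in\Lambda$. The deterministic automaton stores a set $U\subseteq X$, initially $X$. It also stores, for each clock, a counter $k_x\in\{0,\dots,K+2\}$, initially $0$.

An occurrence of an edge of $\mathcal A$ is a *tick* if its guard has a slow atom on a clock currently in $U$. Let $R$ be the reset set of the edge. At a tick, $U$ becomes $R$ and all counters below $K+2$ are incremented. Otherwise $U$ becomes $U\cup R$. In both cases, $k_x$ is then set to $0$ for $x\in R$. A clock is *old* when $k_x=K+2$.

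In $\mathcal A'$, an atom on a clock that is old in the source of the edge is replaced by true if it is a lower bound, and by false if it is an upper bound. Each edge also resets the clocks that are old in its target. The updates of $U$ and of the counters still use the original guards and resets.

*Claim 1.* If $\Lambda$ is empty, no clock becomes old. Otherwise, let $m>0$ be the least value under $v$ of a term in $\Lambda$. Of two consecutive ticks, the second has a slow atom on a clock reset at or after the first. So they are at least $m$ time units apart.

In $\mathcal A$, an old clock therefore has value at least $(K+1)m$, which exceeds every bound. The replacement truth values are thus correct. A clock that is not old has not been old since its last original reset, so it has the same value in both automata. The claim follows by induction on the length of runs.

*Claim 2.* Choose $M>0$ greater than every bound under $v$. Consider a finite run of $\mathcal A$, with dates $0=t_0\le\dots\le t_n$. Put $\rho(t)=1$ if $t$ is within distance $M$ of the date of a tick, and $\rho(t)=1/(t_n+1)$ otherwise. Replace each $t_j$ by
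$$t'_j=\int_0^{t_j}\rho(t)\,dt .$$

We check that this gives a run along the same path. Durations do not increase, so upper bounds remain satisfied. Positive durations remain positive, so lower bounds of value at most $0$ remain satisfied.

Consider a slow atom on $x$ at step $j$, where $x$ was last reset at step $r<j$ (with $r=0$ if it was never reset). If no step strictly between $r$ and $j$ is a tick, then $x\in U$ before step $j$, and so $j$ is a tick. Hence $[t_r,t_j]$ always contains the date of a tick. If the whole interval is within distance $M$ of that date, its length is unchanged. Otherwise its new length is at least $M$. In both cases the atom still holds.

By Claim 1, the new dates also give a run of $\mathcal A'$. At its end, old clocks are $0$. Any other clock has seen at most $K+1$ ticks after its last reset. Their neighbourhoods contribute at most $2M(K+1)$ to its value, those of earlier ticks at most $M$, and all remaining time at most $1$. So $\beta=(2K+3)M+1$ works for every path. ∎

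*Proof of Theorem 5.1.* Fix $\Lambda$. The paths of $\mathcal A'$ are in bijection with those of $\mathcal A$, and $G,H$ lift to regular sets. On $V_{K,\Lambda}$, the bijection preserves $\mathrm{Paths}$ and $\mathrm{Dead}$, and every valuation is tame for $\mathcal A'$. Apply Theorem 4.1 to $\mathcal A'$, intersect the result with $V_{K,\Lambda}$, and take the union over $\Lambda$. ∎

### 5.2. Clock-Bounded PTA

A clock is *active* in a location if some sequence of edges from that location tests it, in a guard or an invariant, before resetting it [DY96]. A PTA is *clock-bounded* if the invariant of each location contains an upper bound, possibly parametric, on each clock active there. Example 2.2 is clock-bounded.

**Theorem 5.3.** *For a clock-bounded PTA, the whole set $\mathrm{Pres}(v_0)$ is polyhedral and computable. All four preservation problems are decidable for deterministic clock-bounded PTA.*

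*Proof.* Let each edge also reset the clocks that are inactive in its target. This does not change the executable sequences of delays and edges. After each step, every clock is zero or bounded by the invariant. So all valuations are tame, and Theorem 4.1 computes $\mathrm{Pres}(v_0)$.

Write this set as a finite union of convex polyhedra. The non-robust problems ask whether one of them contains a point $v\ne v_0$. The robust problems ask, in addition, that $v_0$ lie in the closure of that polyhedron. Indeed, the half-open segment $(v_0,v]$ then lies in it. Conversely, if a segment from $v_0$ lies in the finite union, one of the polyhedra contains points different from $v_0$ and arbitrarily close to it. Both conditions are decidable in linear arithmetic. ∎

### 5.3. The Robust Preservation Problems

**Theorem 5.4.** *At non-degenerate reference valuations, robust trace preservation is decidable for PTA without parallel edges, and robust language preservation is decidable for deterministic PTA.*

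*Proof.* Choose $K$ with $\theta(v_0)<K\eta(v_0)$ for all bounds $\theta$ and all lower bounds $\eta$ positive at $v_0$. Near $v_0$, these inequalities persist and no lower bound changes sign. So $V_K$ contains all valuations near $v_0$. The robust problems depend only on these valuations. Compute $\mathrm{Pres}(v_0)\cap V_K$ and apply the test from the preceding proof. ∎

If parameters occur only in upper bounds (U-PTA), every valuation is non-degenerate. So the robust problems are decidable for all deterministic U-PTA, with any number of rational parameters. This case was left open in [ALM20].

**Remark 5.5.** The counter-machine gadgets of [ALM20, Section 3.3] need to compare clocks only with $0$, $1$ and $1\pm p$, and they use small values of $p$. They therefore work inside a single $V_K$, around the non-degenerate valuation $p=0$. So reachability remains undecidable on $V_K$, and determinism cannot be dropped from the language statement of Theorem 5.4.

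### 5.4. Preserving Branching Behaviour

Call $v$ and $v_0$ *time-abstract bisimilar* if their initial configurations are bisimilar when each step is labelled only by its edge.

**Theorem 5.6.** *Given a PTA, $v_0$ and $K$, the set of valuations in $V_K$ that are time-abstract bisimilar to $v_0$ is polyhedral and computable.*

*Proof.* Such valuations lie in $\mathrm{Pres}(v_0)$. We work on each $\mathrm{Pres}(v_0)\cap V_{K,\Lambda}$, using $\mathcal A'$, which is bisimilar to $\mathcal A$ there. This set lies in the polyhedron $Q$ of Section 4.3. So Proposition 4.4(a), applied to the languages $G_\ell$, computes the reachable configurations as a polyhedral set of pairs $(v,u)$ for each location.

We now use an argument of [JKM01]. Let $\mathcal R$ be the region graph for $v_0$, with $k$ states. Write $\sim_j$ for bisimilarity up to $j$ steps. On $\mathcal R$, the relations $\sim_{k-1}$ and $\sim_k$ coincide. We claim that $v$ is bisimilar to $v_0$ if and only if the initial states are related by $\sim_k$ and every reachable configuration is related by $\sim_k$ to some state of $\mathcal R$.

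Necessity is clear. For sufficiency, let $s$ be reachable and $s\sim_k r$. A move on either side can be matched, giving $s'\sim_{k-1}r'$. By assumption, $s'\sim_k r''$ for some $r''$. Then $r'\sim_{k-1}r''$, so $r'\sim_k r''$ and $s'\sim_k r'$. Thus $\sim_k$ is a bisimulation on reachable configurations.

For a fixed $r$, the relation $(\ell,u)\sim_k r$ is definable in linear real arithmetic over $(v,u)$. So the criterion defines a computable polyhedral set. ∎

## 6. Conclusion and Perspectives

The set sought by the inverse method can be computed exactly on domains where reachability is undecidable. The table summarizes the results for deterministic PTA with arbitrarily many clocks and parameters. Each entry applies to both languages and traces.

| Setting | Synthesis | Preservation | Robust preservation |
|---|---|---|---|
| Valuations restricted to $V_K$ | computable (5.1) | decidable (5.1) | decidable (5.1) |
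| Clock-bounded PTA | computable (5.3) | decidable (5.3) | decidable (5.3) |
| Non-degenerate $v_0$ | computable near $v_0$ (5.4) | undecidable (3.1) | decidable (5.4) |
| No restriction | not polyhedral in general (3.1) | undecidable (3.1) | undecidable (3.1) |

**Future Works.** Our termination argument uses well-quasi-orders, and we have not derived a complexity bound from it. We have not treated guards that compare two clocks. Finally, Theorem 3.1 uses many parameters. The least number needed for undecidability in deterministic PTA remains to be determined.
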